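\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,mathtools,dsfont,hyperref}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sx}{\mathsf{x}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{The weighted large sieve for quadratic characters in its optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal order of bilinear forms in the Jacobi symbol over $n\leq N$, $m\leq M$, with a multiplicative weight on $m$, whenever $N\leq M^{1-\epsilon}$. We show that the resulting bound fails for $N=M^{1-o(1)}$.
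\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{A Sharp Large Sieve For Quadratic Characters}
Bilinear forms in the Jacobi symbol govern the error terms in problems on class groups \cite{FK} and on families of conics and quadrics \cite{FI,Wilson}. In such problems one variable usually carries a multiplicative weight, and every power of the logarithm can matter. For $f\geq0$ and $N,M\geq2$ let
\[
S_f(N,M)=\sup\left|\mathop{\sum\sum}_{n\leq N,\;m\leq M}a_nb_mf(m)\jac nm\right|,
\]
the supremum being over complex sequences on the odd integers with $|a_n|,|b_m|\leq1$. We say that $f$ has \emph{density} $\alpha\in(0,1]$ if it is multiplicative, $0\leq f\leq1$, and
\[
\sum_{p\leq X}\frac{f(p)}p=\alpha\log\log X+O(1)\qquad(X\geq2).
\]
The relevant known bounds are as follows, where $\sum^*$ runs over odd square-free integers.
\begin{itemize}
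\item Heath-Brown \cite[Theorem 1]{HB}: for arbitrary complex $a_n$,
\begin{equation}\label{HB}
\sums_{m\leq M}\Big|\sums_{n\leq N}a_n\jac nm\Big|^2\ll_\epsilon(MN)^\epsilon(M+N)\sums_{n\leq N}|a_n|^2;
\end{equation}
\item Wilson \cite[Theorem 1.1]{Wilson}: if $f$ has density $\alpha$ and $f(p^j)\leq f(p)$ for $j\geq 2$,
\begin{equation}\label{Wilson}
S_f(N,M)\ll_\epsilon\frac{MN^{1/2}\log N}{(\log M)^{1-\alpha}}+\frac{M^{1/2+\epsilon}N^{3/2}(\log N)^{1/2}}{(\log M)^{(1-\alpha)/2}};
\end{equation}
\item Jiang--Lau--Tang \cite[Corollary 1.5]{JLT}:
\begin{equation}\label{JLT}
S_1(N,M)\ll MN^{1/2}\log N+M^{1/2}N\log M.
\end{equation}
\end{itemize}
The bound \eqref{Wilson} keeps the full saving from $f$, but only for $N\leq M^{1/2-\epsilon}$. The bound \eqref{JLT} comes from removing $(MN)^\epsilon$ from \eqref{HB} on dyadic intervals. Jiang, Lau and Tang also announce the order of the best constant in \eqref{HB}, and with it $S_1(N,M)\asymp_\epsilon M(N\log N)^{1/2}$ for $N\leq M^{1-\epsilon}$ \cite[Remarks 1.4 and 1.6]{JLT}. However, applying Cauchy--Schwarz to an unweighted estimate saves only $(M^{-1}\sum_{m\leq M}f(m)^2)^{1/2}$. For $f=1/\tau$ this is $(\log M)^{-3/8}$ rather than $(\log M)^{-1/2}$, and for an indicator function it is the square root of the true saving. Our main result obtains the full saving for all $N\leq M^{1-\epsilon}$. Put
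\[
\Pi_f(M)=\frac1{\log M}\prod_{p\leq M}\left(1+\frac{f(p)}p\right).
\]

\begin{theorem}\label{main}
Let $M,N\geq2$, $\epsilon>0$ and $B\geq0$. Let $f$ be any multiplicative function with $0\leq f\leq\tau^B$. Then
\[
S_f(N,M)\ll_{\epsilon,B}\Pi_f(M)M(N\log N)^{1/2}+M^{1/2+\epsilon}N.
\]
In particular, if $f$ has density $\alpha$, then
\begin{equation}\label{mainalpha}
S_f(N,M)\ll_{\epsilon,f}\frac{M(N\log N)^{1/2}}{(\log M)^{1-\alpha}}+M^{1/2+\epsilon}N.
\end{equation}
\end{theorem}

Compared with \eqref{Wilson}, the first term is smaller by $(\log N)^{1/2}$, the exponent of $N$ in the second drops from $3/2$ to $1$, and $f$ need be neither regular nor bounded. For harmonic coefficients we obtain the following strengthening of \cite[Corollary 1.2]{Wilson}.

\begin{corollary}\label{harmonic}
Let $f$ be as in Theorem \ref{main}, $M\geq 2$ and $N\geq W\geq2$. For sequences on the odd integers with $|a_n|,|b_m|\leq1$,
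\[
\mathop{\sum\sum}_{W<n\leq N,\;m\leq M}\frac{a_n}nb_mf(m)\jac nm\ll_{\epsilon,B}\Pi_f(M)M\left(\frac{\log W}W\right)^{1/2}+M^{1/2+\epsilon}\log N.
\]
\end{corollary}

Theorem \ref{main} is deduced from a mean square estimate with arbitrary coefficients.

\begin{theorem}\label{meansquare}
Let $f$ be as in Theorem \ref{main}, $M\geq2$ and $1\leq N\leq M^{1-\epsilon}$. For any complex $a_n$,
\[
\sums_{m\leq M}f(m)\Big|\sums_{n\leq N}a_n\jac nm\Big|^2\ll_{\epsilon,B}\Pi_f(M)M\sums_{n\leq N}|a_n|^2.
\]
\end{theorem}

For example, on treating the primes above and below $M^{1-\epsilon/2}$ separately, we see that the mean square over odd primes $m\leq M$ is $\ll_\epsilon(M/\log M)\sum^*|a_n|^2$.

\subsection{The optimal range}
The natural guess is that the first term of \eqref{mainalpha} is the order of $S_f(N,M)$ for all $N\leq M$. It is always a lower bound, but the guess is false for every $f$ having a density.

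\begin{theorem}\label{lower}
Let $f$ have density $\alpha\in(0,1]$. There is $c_f>0$ with the following properties.
\begin{itemize}
\item[(i)] For all $M,N\geq2$ we have $S_f(N,M)\geq c_fM(N\log N)^{1/2}(\log M)^{\alpha-1}$.
\item[(ii)] For each $0<\epsilon\leq1/2$ there are arbitrarily large $M$ such that
\[
S_f(N,M)\geq c_f\left(\log\frac1\epsilon\right)^{1/2}\frac{M(N\log N)^{1/2}}{(\log M)^{1-\alpha}}\qquad\text{for all }M^{1-\epsilon}\leq N\leq M.
\]
\end{itemize}
\end{theorem}

Thus
\[
S_f(N,M)\asymp_{\epsilon,f}\frac{M(N\log N)^{1/2}}{(\log M)^{1-\alpha}}\qquad(2\leq N\leq M^{1-\epsilon}),
\]
while the ratio of the two sides is unbounded for any function $N=N(M)\leq M$ with $\log N\sim\log M$. Likewise, $M^\epsilon$ cannot be replaced by $M^{o(1)}$ in \eqref{mainalpha}. We do not determine the order of $S_f(N,M)$ when $N=M^{1-o(1)}$, nor the true dependence on $\epsilon$ in \eqref{mainalpha}.

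Beyond $N=M^{1/2}$ the dual sum produced by Poisson summation can be as large as the main term, so we cannot estimate it separately for each sieve weight. Instead we prove a large sieve for quadratic characters multiplied by pseudo-characters in the sense of Selberg \cite{Selberg}, and extract a sieve from it as Bombieri and Davenport \cite{BD} did for Dirichlet characters. The key point is that the dual sum for this larger family involves the same family again, up to a nearly unitary matrix. This lets us run the recursion on exponents of \cite{HB} with only a constant loss at each step. Related functions, and the weight $V$ of \S\ref{dualsection}, appear in the positivity argument of \cite{JLT}. None of the results announced there is used here.

In \S\ref{pseudo} we reduce the upper bounds to Proposition \ref{extended}, which is proved in \S\ref{technical} and \S\ref{dualsection}. Theorem \ref{lower} is proved in \S\ref{lowerI} and \S\ref{lowerII}.

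\subsection{Notation}
The letters $d,e,g,h,k$ denote odd square-free positive integers. We write $k*h=kh/(k,h)^2$ and $\varrho(k)=\prod_{p|k}(1+1/p)^{1/2}$, and $k\sim K$ means $K\leq k<2K$. Norms are $\ell^2$ norms or the corresponding operator norms. We assume, as we may, that $\epsilon\leq 1/2$. The number $\delta>0$ is arbitrarily small and implied constants may depend on it, except in exponents $O(\delta)$. By reciprocity, \eqref{HB} also holds with $\jac mn$ in place of $\jac nm$.

\section{Pseudo-characters and the Large Sieve}\label{pseudo}
For odd square-free $k,m$ put
\[
[k,m]=\prod_{p|k}\ \prod_{p'|m,\;p'\neq p}\jac{p'}p.
\]
This is multiplicative in each variable with respect to $*$, and equals $\jac mk$ if $(k,m)=1$. For an odd prime $p$ let
\[
q=\frac1p,\qquad c=(1+q)^{-1/2},\qquad s=c\sqrt q,\qquad
O_0=\begin{pmatrix}c&s\\s&-c\end{pmatrix},\qquad O_1=\begin{pmatrix}1&0\\0&1\end{pmatrix}.
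\]
These matrices are symmetric and orthogonal. Rows and columns are indexed by $0,1$, and subscripts are read modulo $2$. For $\kappa,\iota,v\in\{0,1\}$ set $w_p(\kappa,\iota;v)=c^{-1}p^{v/2}O_\kappa(\iota,v)$. For fixed $\kappa$, the two functions $w_p(\kappa,\iota;\cdot)$ are orthonormal when $v=1$ is given probability $1/(p+1)$. Define
\[
\Psi_{k,e}(m)=[k,m]\prod_{p>2}w_p(v_p(k),v_p(e);v_p(m)),\qquad F_A(m)=\sum_{k,e}A_{k,e}\Psi_{k,e}(m).
\]
Explicitly, with $e_0=(k,e)$ and $e_1=e/e_0$,
\begin{equation}\label{explicit}
\Psi_{k,e}(m)=[k,m]\varrho(k)\one((k,m)=e_0)\left(\frac{e_0}{e_1}\right)^{1/2}\sum_{d|(e_1,m)}\mu(d)d\varrho(d)^2.
\end{equation}
In particular $\Psi_{k,1}(m)=\varrho(k)\jac mk$.

\begin{proposition}\label{extended}
If $A$ is supported on $ke^2\leq M^{1-\epsilon}$, then $\sum^*_{m\leq M}|F_A(m)|^2\ll_\epsilon M\|A\|^2$.
\end{proposition}

We assume this for the rest of the section.

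\begin{lemma}\label{rough}
If $N\leq M^{1-\epsilon}$ and $1<z\leq M$, then
\[
\sums_{\substack{m\leq M\\p|m\Rightarrow p>z}}\Big|\sums_{n\leq N}a_n\jac nm\Big|^2\ll_\epsilon\frac M{\log z}\|a\|^2.
\]
\end{lemma}

\begin{proof}
We may assume $z\leq M^{\epsilon/4}$ and, after splitting $m$ modulo $4$, replace $\jac nm$ by $\jac mn$. Let $G_k=\sum_{e\leq z,\,(e,k)=1}1/e$, so that $\varrho(k)^2G_k\geq G_1\gg\log z$. Take $A_{k,e}=a_k/(\varrho(k)G_k\sqrt e)$ for $e\leq z$ coprime to $k$. If $m$ has no prime factor $p\leq z$, then \eqref{explicit} gives $F_A(m)=\sum_ka_k\jac mk$. Since $\|A\|^2=\sum_k|a_k|^2/(\varrho(k)^2G_k)$, Proposition \ref{extended} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meansquare}]
We factorise $m$ as in Shiu's argument \cite{Shiu}. Write $m=p_1p_2\cdots$ with $p_1<p_2<\cdots$, let $d=p_1\cdots p_j$ be the longest initial product not exceeding $M^{\epsilon/2}$, and put $m'=m/d$. Let $u\geq1$ be the least integer such that $m'$ has no prime factor $p\leq M^{1/u}$. Then $f(m')\leq2^{Bu}$. By Lemma \ref{rough} with $z=M^{1/(2u)}$, the terms with given $u$ and $d$ contribute
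\[
\ll u2^{Bu}\frac{f(d)}d\frac M{\log M}\|a\|^2.
\]
For $u\leq1+4/\epsilon$ we sum over all $d$. For larger $u$ we have $p_{j+1}\leq M^{1/(u-1)}\leq M^{\epsilon/4}$, so $d>M^{\epsilon/4}$ and all prime factors of $d$ are at most $M^{2/u}$. With $\sigma=Cu/\log M$, the sum of $f(d)/d$ over such $d$ is at most
\[
M^{-\sigma\epsilon/4}\prod_{p\leq M^{2/u}}\left(1+\frac{f(p)p^\sigma}p\right)\ll_{B,C}\exp(-C\epsilon u/4)\prod_{p\leq M}\left(1+\frac{f(p)}p\right),
\]
because $p^\sigma-1\ll_C\sigma\log p$ for these primes. The sum over $u$ converges if $C$ is large enough.
\end{proof}

The case $N=1$ gives the familiar bound
\begin{equation}\label{shiu}
\sums_{m\leq M}f(m)\ll_B\Pi_f(M)M.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Write $n=kl^2$ and $m=tm_1$, where $t$ is square-full, $m_1$ is square-free and $(t,m_1)=1$. Since $\jac n{m_1}=\jac k{m_1}\sum_{d|(l,m_1)}\mu(d)$, the bilinear form is bounded by
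\[
\sum_{t,d}f(t)f(d)\sums_{m\leq M/dt}f(m)\Big|\sum_{k\leq N}\beta_k\jac km\Big|,\qquad
\beta_k=\jac kd\sum_{d|l,\;kl^2\leq N}a_{kl^2}\jac{kl^2}t.
\]
Here $\|\beta\|\ll(N\log N)^{1/2}/d$. If $N\leq M^2$, then Cauchy--Schwarz and \eqref{HB} bound the term $(t,d)$ by
\begin{equation}\label{crude}
\ll M^\delta\left(\frac M{dt}+\Big(\frac{MN}{dt}\Big)^{1/2}\right)\frac{N^{1/2}}d.
\end{equation}
Note that $\sum_{t\leq M}t^{-1/2}\ll\log M$.

Suppose $N\leq M^{1-\epsilon}$. By \eqref{crude} the terms with $dt>M^{\epsilon/2}$ give $O(M^{1-\epsilon/5}N^{1/2})$. By Cauchy--Schwarz, \eqref{shiu} and Theorem \ref{meansquare}, each other term is
\[
\ll\frac{f(t)f(d)}{td^2}\,\Pi_f(M)M(N\log N)^{1/2},
\]
and the sum over $t$ and $d$ converges. If $M^{1-\epsilon}<N\leq M^2$, summing \eqref{crude} gives $O(M^{1/2+\epsilon}N)$. If $N>M^2$, then $f(m)\ll M^\delta$, reciprocity and the first case give $S_f(N,M)\ll M^\delta S_1(M,N)\ll M^{1/2+\epsilon}N$.
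\end{proof}

\begin{proof}[Proof of Corollary \ref{harmonic}]
The range $U<n\leq2U$ contributes at most $S_f(2U,M)/U$. Apply Theorem \ref{main} and sum over $U=2^jW<N$.
\end{proof}

\section{Technical Lemmas}\label{technical}

\subsection{Local Lemmas}
The following matrices will arise from the functional equation. For an odd prime $p$ put $y=p^z$ and
\[
\lambda=\frac{1-q^2y^{-2}}{1-q^2},\qquad
R_0=\begin{pmatrix}1-q&\sqrt q(y^{-1}-y)\\\sqrt q(y^{-1}-y)&1-q\end{pmatrix},\qquad R_1=\Big(y-\frac qy\Big)I.
\]
For $\eta\in\{0,1\}$ we define symmetric $4\times4$ matrices, with indices in the order $00,10,01,11$, by
\begin{gather}
T_\eta(\kappa_1\iota_1,\kappa_2\iota_2)=\frac{(\lambda y)^{\kappa_1+\kappa_2}}{\lambda(1-qy^2)}\sum_{v=0,1}O_{\kappa_1}(\iota_1,v)O_{\kappa_2}(\iota_2,v)y^{-v}R_{v+\eta}(\kappa_1,\kappa_2),\label{defT}\\
U_\eta=(O_\eta\oplus O_{\eta+1})\,T_\eta\,(O_\eta\oplus O_{\eta+1}).\label{defU}
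\end{gather}
Let $\Delta_0=\mathrm{diag}(1,y^2,1,y^2)$ and $\Delta_1=\mathrm{diag}(y,y^3,y^{-1},y)$.

\begin{lemma}\label{local}
If $y=1$ then $U_\eta=I$. If $|y|=1$ then $\|U_\eta\|\leq1+O(q^2)$. If $r=|y|$ satisfies $q^{1-\delta}\leq r\leq4/3$ then, entry by entry,
\begin{equation}\label{table}
U_0-\Delta_0\ll\begin{pmatrix}q^2&q^{3/2}&q^{3/2}/r^2&0\\\cdot&q&q/r&0\\\cdot&\cdot&q/r^2&0\\\cdot&\cdot&\cdot&q\end{pmatrix},\quad
U_1-\Delta_1\ll\begin{pmatrix}qr&0&q^{1/2}/r&q/r\\\cdot&qr&0&0\\\cdot&\cdot&q/r^2&q^{1/2}/r\\\cdot&\cdot&\cdot&q/r\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
At $y=1$ we have $R_0=R_1=(1-q)I$, which gives the first claim. For $|y|=1$ we have $(1-q)^2+q|1-y^2|^2=|1-qy^2|^2=|y-q/y|^2$, and $y^{-1}-y$ is purely imaginary. Hence both matrices $R_\eta/(1-qy^2)$ are unitary. As $\lambda=1+O(q^2)$, the second claim follows. From \eqref{defT},
\begin{align*}
(1-qy^2)T_0&=\begin{pmatrix}1-q&s(1-y^2)&csq(y^{-2}-1)/\lambda&0\\\cdot&c^2(y^2-q^2)&s\sqrt q(1-y^2)&0\\\cdot&\cdot&c^2(1+q-q^2-qy^{-2})/\lambda&0\\\cdot&\cdot&\cdot&\lambda(y^2-q)\end{pmatrix},\\
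(1-qy^2)T_1&=\begin{pmatrix}(1-q)y&0&cs(y-y^{-1})/\lambda&s\sqrt q(y^{-1}-y)\\\cdot&\lambda y(y^2-q)&0&0\\\cdot&\cdot&c^2(qy+(1-q-q^2)/y)/\lambda&s(y-y^{-1})\\\cdot&\cdot&\cdot&\lambda(1-q)y\end{pmatrix}.
\end{align*}
Two entries of $(1-qy^2)U_0$ require cancellation. They are those at $(00,00)$ and $(00,10)$, namely
\begin{align*}
c^2(1-q)+2cs^2(1-y^2)+c^2s^2(y^2-q^2)&=1-qy^2+O(q^2),\\
cs\big(1-q-c^2(y^2-q^2)\big)+(s^2-c^2)s(1-y^2)&=O(q^{3/2}).
\end{align*}
The other bounds follow directly from $c=1+O(q)$, $s\leq\sqrt q$ and $\lambda^{\pm1}=1+O(q^2/r^2)$.
\end{proof}

For $-1<\Re z\leq0$ let $\mathbf U_h(z)=\bigotimes_{p>2}U_{v_p(h)}$. This is the matrix indexed by pairs $(g,e)$ with entries
\[
\prod_{p>2}U_{v_p(h)}\big(v_p(g_1)v_p(e_1),\,v_p(g_2)v_p(e_2)\big).
\]
By \eqref{table} these are continuous in this strip and holomorphic inside it. We attach to $(h,g,e)$ the two sizes
\[
\sn=(h*e)g^2,\qquad\sx=\frac{hg}{(h,e)}\leq\sn.
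\]
The matrix $\boldsymbol\Delta_h(z)=\bigotimes_p\Delta_{v_p(h)}$ is diagonal, with entries $(\sn/e)^z$.

\begin{lemma}\label{global}
Let $Y\geq2$, and restrict all matrices to $h,g_i,e_i\leq Y$.
\begin{itemize}
\item[(a)] For real $t$ we have $\|\mathbf U_h(it)\|\ll1$ and $\|\mathbf U_h(it)-\boldsymbol\Delta_h(it)\|\ll|t|(\log Y)^{1/2}$.
\item[(b)] If we restrict further to $e_i\sim E_i$, $\sx_i\sim X_i$ and $\sn_i\sim N_i$, then
\[
\|\mathbf U_h(z)\|\ll Y^{O(\delta)}\begin{cases}E_1E_2(X_1X_2)^{-1/2}&\text{if }\Re z=\delta-1,\\(X_2E_2^2/X_1E_1^2)^{1/2}&\text{if }\Re z=0,\\(E_2^2/N_1)^{1/10}&\text{if }\Re z=-1/10.\end{cases}
\]
The same holds with the subscripts $1$ and $2$ exchanged.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first bound follows from Lemma \ref{local}. As $U_\eta-\Delta_\eta$ vanishes at $y=1$, Schwarz's lemma on $|y-1|\leq1/3$ lets us multiply the bounds \eqref{table} by $|t|\log p$ when $z=it$. The absolute values in the row $(g,e)$ of $\mathbf U_h-\boldsymbol\Delta_h$ therefore sum to at most
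\[
\exp\Big(O\Big(|t|\sum_p\frac{\log p}{p^{3/2}}+|t|\sum_{p|hge}\frac{\log p}{p^{1/2}}\Big)\Big)-1\leq\exp\big(O(|t|(\log Y)^{1/2})\big)-1.
\]
Schur's test gives the second bound if $|t|(\log Y)^{1/2}\leq1$. Otherwise it follows from the first.

(b) At the four local indices, the exponents of $p$ in $e$ are $(0,0,1,1)$. Those in $\sx$ and $\sn$ are $(0,1,0,1)$ and $(0,2,1,3)$ for $\eta=0$, and $(1,2,0,1)$ and $(1,3,0,2)$ for $\eta=1$. In the three cases, divide each entry of $U_\eta$ by the $p$-part of
\[
e_1e_2(\sx_1\sx_2)^{-1/2},\qquad(\sx_2e_2^2/\sx_1e_1^2)^{1/2},\qquad(e_2^2/\sn_1)^{1/10}
\]
respectively. We use \eqref{table} with $r=q^{1-\delta}$, $1$, $q^{1/10}$. In each case every resulting entry is $O(p^{O(\delta)})$. For $\eta=0$, moreover, the corner entry is $1+O(p^{-2})$, and the other entries in the first row and column are $O(p^{-1/2+O(\delta)})$.

Now multiply each row and each column by $p^{-C\delta}$, except for the first row and column when $\eta=0$. For a large absolute constant $C$, the resulting matrices have norm at most $1+O(p^{-1-\delta})$, so their tensor product has norm $O(1)$. Undoing these diagonal scalings gives the result.
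\end{proof}

\subsection{A Large Conductor Lemma}
Put
\[
\Theta(k;h,g,e)=[k,h]\prod_{p>2}w_p(v_p(h*e),v_p(g);v_p(k)).
\]
Let $j=h*e$. Reciprocity gives $[k,j][j,k]=(-1)^{(k-1)(j-1)/4}\jac{-1}{(j,k)}$, and $(j,k)=(j,g)$ whenever $\Theta\neq0$. Hence
\begin{equation}\label{recip}
\Theta(k;h,g,e)=\pm[k,e]\Psi_{h*e,g}(k),
\end{equation}
where the sign depends on $k$ only modulo $4$.

\begin{lemma}\label{apriori}
For fixed $e$, any $H,K,X\geq1$ and any complex $\beta_k$,
\[
\sum_{\substack{h,g\\h\leq H,\;\sx\leq X}}\Big|\sum_{k\sim K}\beta_k\Theta(k;h,g,e)\Big|^2\ll(eKX)^{O(\delta)}\big(K+\min(X,HK)\big)\|\beta\|^2.
\]
\end{lemma}

\begin{proof}
Write $h=h_0h_1$ with $h_0=(h,e)$, and $g=g_0g_1$ with $g_0=(g,h*e)$. Expand as in \eqref{explicit} and apply Cauchy--Schwarz to the sum over $d|g_1$. Up to a factor $(eKX)^{O(\delta)}$, the square is at most
\[
\sum_{d|g_1}\frac{g_0d^2}{g_1}\Big|\sum_{(k',e/h_0)=1}\beta_{g_0dk'}[k',h_0]\jac{h_1}{k'}\Big|^2,
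\]
where $\beta$ is extended by zero. Fix $h_0,g_0,g_1,d$, and sum over $h_1\leq\min(X/g,H)$ using \eqref{HB}. We may assume $g_0d<2K$, and then
\[
\frac{g_0d^2}{g_1}\left(\min\Big(\frac Xg,H\Big)+\frac K{g_0d}\right)\ll\frac d{g_1}\big(\min(X,HK)+K\big).
\]
This multiplies $\sum_{g_0d|k}|\beta_k|^2$. The sum over $g_1/d$ costs a logarithm, and those over $h_0$, $g_0$ and $d$ cost divisor functions.
\end{proof}

\section{The Large Sieve for Pseudo-characters}\label{dualsection}

\subsection{A duality formula}
Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. We use Riemann's weight
\[
V(x)=\sum_{l\geq1}\big(2(\pi l^2x)^2-3\pi l^2x\big)\exp(-\pi l^2x),
\]
whose Mellin transform is $\xi(2s)$. Since $V(x)=x^{-1/2}V(1/x)$, it is positive on $(0,\infty)$ and decays rapidly at both ends. Put
\[
\theta_z(k)=\prod_{p|k}(\lambda y)^{-1}=k^{-z}\prod_{p|k}\frac{1-p^{-2}}{1-p^{-2-2z}}.
\]
Given $R\geq1$, let $\widehat A_{h,z}$ be the vector indexed by $(g,e)$ with entries
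\begin{equation}\label{hat}
\sum_{K\geq R(h*e)g^2}\ \sum_{k\sim K}A_{k,e}\frac{\theta_z(k)}{\sqrt k}\Theta(k;h,g,e),
\end{equation}
where $K$ runs over the powers of $2$.

\begin{proposition}\label{duality}
Let $A,A'$ be real and supported on $ke^2\leq N$, with $k\equiv a$ and $k\equiv a'\bmod8$ respectively. Let $\omega$ be a primitive character of conductor $\mathfrak f|8$. If $R\geq1$ and $RN\leq M^{1-\epsilon}$, then
\begin{multline*}
\frac1M\sums_m\omega(m)V\Big(\frac mM\Big)F_A(m)F_{A'}(m)=\frac{4\xi(2)}{\pi^2}\one(\omega=1)\langle A,A'\rangle\\
+\frac1{2\pi}\int_{-\infty}^\infty M^{it}G(it)\sum_h\omega(h)\widehat A_{h,it}^{\,T}\mathbf U_h(it)\widehat{A'}_{h,it}\,\mathrm dt+O_\epsilon\big(M^{-\epsilon/20}\|A\|\|A'\|\big).
\end{multline*}
Here $G$ depends only on $\omega,a,a'$, and
\begin{equation}\label{G}
G(it)\ll\exp(-|t|),\qquad G(it)=-4\xi(2)\one(\omega=1,\;a\equiv a'\bmod8)+O(|t|).
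\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the functional equation.} Assume $\|A\|=\|A'\|=1$. Fix $(k_1,e_1)$ and $(k_2,e_2)$ in the two supports, and write $\kappa_i=v_p(k_i)$, $\iota_i=v_p(e_i)$. Let $Q=k_1*k_2$, and let $\ell$ be the radical of $k_1k_2e_1e_2$. The character $\chi=\omega\jac\cdot Q$ is real and primitive of conductor $\mathfrak fQ$. Put $\chi_p=\omega(p)[Q,p]$, which is $\chi(p)$ for $p\nmid Q$. Then
\[
D(z)=\sums_m\frac{\omega(m)\Psi_{k_1,e_1}(m)\Psi_{k_2,e_2}(m)}{m^{1+z}}=\frac{L^{(2\ell)}(1+z,\chi)}{\zeta^{(2\ell)}(2+2z)}\prod_{p|\ell}D_p,
\]
where a superscript indicates omitted Euler factors, and
\[
D_p=c^{-2}\sum_{v=0,1}O_{\kappa_1}(\iota_1,v)O_{\kappa_2}(\iota_2,v)(\chi_p/y)^v.
\]
The coefficient of $A_{k_1,e_1}A'_{k_2,e_2}$ on the left of the proposition is $\frac1{2\pi i}\int_{(1)}M^z\xi(2+2z)D(z)\,\mathrm dz$. We move to $\Re z=\delta-1$. The zeros of $\zeta(2+2z)$ are cancelled by $\xi$, so the only possible pole is at $z=0$, when $\chi=1$. By orthogonality of $O_\kappa$ its residue is $4\pi^{-2}\xi(2)\one(e_1=e_2)$. This gives the first term.

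If $\chi(-1)=(-1)^{\mathfrak a}$ with $\mathfrak a\in\{0,1\}$, then $L^{(2)}(1+z,\chi)=\Upsilon(z)Q^{-1/2-z}L^{(2)}(-z,\chi)$, where
\[
\Upsilon(z)=\Big(\frac\pi{\mathfrak f}\Big)^{1/2+z}\frac{\Gamma((\mathfrak a-z)/2)}{\Gamma((1+\mathfrak a+z)/2)}\cdot\frac{1-\chi(2)2^{-1-z}}{1-\chi(2)2^z}.
\]
The number $J_p=(R_0+\chi_pR_1)(\kappa_1,\kappa_2)$ equals $(1-\chi_pq/y)(1+\chi_py)$ for $p\nmid Q$, and $p^{-1/2-z}(1-y^2)$ for $p|Q$. Hence
\begin{equation}\label{FE}
D(z)=\Upsilon(z)\frac{\zeta^{(2)}(-2z)}{\zeta^{(2)}(2+2z)}\cdot\frac{L^{(2\ell)}(-z,\chi)}{\zeta^{(2\ell)}(-2z)}\prod_{p|\ell}\frac{D_pJ_p}{1-q^2y^{-2}}.
\end{equation}
By \eqref{defT},
\begin{equation}\label{localfactor}
\frac{D_pJ_p}{1-q^2y^{-2}}=\frac{1-qy^2}{1-q^2}(\lambda y)^{-\kappa_1-\kappa_2}c^{-2}(T_0+\chi_pT_1)(\kappa_1\iota_1,\kappa_2\iota_2).
\end{equation}
For $p\nmid\ell$ the right-hand side is $1+\chi_py$, the Euler factor of $L^{(2\ell)}(-z,\chi)/\zeta^{(2\ell)}(-2z)$. Accordingly we define
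\[
G(z)=\Upsilon(z)\frac{\xi(2+2z)}{\zeta^{(2)}(2+2z)}\cdot\frac{\zeta^{(2)}(2)\zeta^{(2)}(-2z)}{\zeta^{(2)}(1-2z)}.
\]
This depends only on $\omega$ and on $Q\equiv aa'\bmod8$. It is holomorphic for $-1<\Re z\leq0$. Indeed, the factor $1+2z$ of $\xi$ cancels the pole of $\zeta(-2z)$, the factor $1-2^{2z}$ cancels the zeros of $1-\chi(2)2^z$, and $1/\zeta(1-2z)$ cancels the pole of $\Gamma(-z/2)$. Stirling's formula gives $G(z)\ll\exp(-|\Im z|)$ for $\delta-1\leq\Re z\leq0$. Near $z=0$ we have $G(z)\sim4\xi(2)z(1-2^z)\Upsilon(z)$. Thus $G(0)=0$ unless $\mathfrak a=0$ and $\chi(2)=1$, in which case $G(0)=-4\xi(2)$. This proves \eqref{G}.

\emph{Step 2: the dual sum.} We have $\sum_{h'\leq Z,\,(h',\ell)=1}\chi(h')=\mathfrak cZ+O(\ell Z^{1/2})$, the sum being over odd square-free $h'$. Here $0\leq\mathfrak c\leq1$, and $\mathfrak c=0$ unless $\chi=1$. By partial summation and analytic continuation, on $\Re z=\delta-1$,
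\[
\frac{L^{(2\ell)}(-z,\chi)}{\zeta^{(2\ell)}(-2z)}=\sum_{h'\leq Z,\;(h',\ell)=1}\chi(h')h'^z-\mathfrak c\frac{Z^{1+z}}{1+z}+O(\ell|z|Z^{\delta-1/2}).
\]
Using \eqref{localfactor}, expand the product in \eqref{FE} as $\sum_{d|\ell}\beta_d\prod_{p|d}\chi_p$. Since $w_p(\kappa,\iota;v)\ll p^{\iota/2}$, we have $\beta_d\ll\ell^\delta(Qe_1e_2)^{1/2}$. In the term $d$ take $Z=H/d$, where $H=M^{100}$. The $O$-terms contribute $O(M^{-1})$ in total. The terms with $\mathfrak c$ have $k_1=k_2$, and contribute
\[
\ll M^{-1+O(\delta)}\sum_{k,e_1,e_2}|A_{k,e_1}A'_{k,e_2}|(e_1e_2)^{1/2}\ll NM^{-1+O(\delta)}.
\]
With $h=dh'$, we may therefore replace $\xi(2+2z)D(z)$ by
\[
G(z)\theta_z(k_1)\theta_z(k_2)\sum_{h\leq H}\omega(h)[k_1,h][k_2,h]\prod_{p>2}c^{-2}T_{v_p(h)}(\kappa_1\iota_1,\kappa_2\iota_2).
\]
Inverting \eqref{defU} turns this into
\begin{equation}\label{dualsum}
G(z)\sum_{h\leq H}\omega(h)\sum_{g_1,g_2}\mathbf U_h(z)\big((g_1,e_1),(g_2,e_2)\big)\prod_{i=1,2}\frac{\theta_z(k_i)}{\sqrt{k_i}}\Theta(k_i;h,g_i,e_i).
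\end{equation}
The sum converges absolutely, since by \eqref{table} the absolute values at a prime $p\nmid h\ell$ sum to $1+O(q^2+q|y|^2)$. The terms with $k_i\sim K_i$ and $\sn_i\leq K_i/R$ for both $i$ automatically have $h\leq H$. After moving to $\Re z=0$ they give the integral in the proposition.

\emph{Step 3: the remaining terms.} Split these into dyadic blocks $k_i\sim K_i$, $e_i\sim E_i$, $\sx_i\sim X_i$, $\sn_i\sim N_i$, and further according to whether $\sn_i>K_i/R$. Then $K_iE_i^2\leq N$, and $N_i\gg K_i/R$ for at least one $i$. Each block is a finite sum, so its contour may be placed anywhere in $\delta-1\leq\Re z\leq0$. Put $\Xi=(1+X_1/K_1)^{1/2}(1+X_2/K_2)^{1/2}$. By Lemmas \ref{global}(b) and \ref{apriori}, the block is bounded by $(MN_1N_2)^{O(\delta)}$ times each of
\[
B_1=\frac{K_1K_2E_1E_2}{M(X_1X_2)^{1/2}}\,\Xi,\qquad
B_2=\left(\frac{X_2E_2^2}{X_1E_1^2}\right)^{1/2}\Xi,\qquad
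B_3=\left(\frac{K_1K_2E_2^2}{MN_1}\right)^{1/10}\Xi,
\]
and likewise with the subscripts exchanged. Lemma \ref{apriori} also lets us replace $\Xi$ by $H$. Thus $B_3$ shows that the blocks with $\max N_i>M^C$ contribute $O(M^{-1})$ in total, for a large absolute constant $C$. There are $(\log 2M)^{O(1)}$ other blocks, and up to symmetry there are three cases.
\begin{itemize}
\item If $X_1\geq K_1$ and $X_2\geq K_2$, then $B_1\ll(K_1K_2)^{1/2}E_1E_2/M\leq N/M$.
\item If $X_1\geq K_1$ and $X_2\leq K_2$, then $B_1B_2\ll K_2E_2^2/M\leq N/M$.
\item If $X_1\leq K_1$, $X_2\leq K_2$ and $N_1\gg K_1/R$, then $B_3\ll(RN/M)^{1/10}$.
\end{itemize}
Each such block is therefore $O(M^{-\epsilon/10+O(\delta)})$, which suffices.
\end{proof}

\subsection{Proof of Proposition \ref{extended}}
Let $\mathcal B(M,N)$ be the least constant such that $\sum^*_{m\sim M}|F_A(m)|^2\leq\mathcal B(M,N)M\|A\|^2$ for all $A$ supported on $ke^2\leq N$. We claim that
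\begin{equation}\label{recursion}
\mathcal B(M,N)\ll_\epsilon1+\sup_{1\leq K\leq N}\mathcal B(K,K/R)\qquad(R\geq1,\ RN\leq M^{1-\epsilon}).
\end{equation}
We may assume that $A$ is real and that $k$ lies in one class modulo $8$. Since $V>0$, Proposition \ref{duality} with $\omega=1$ and Lemma \ref{global}(a) reduce the claim to
\begin{equation}\label{plancherel}
\int_{-\infty}^\infty\exp(-|t|)\sum_h\|\widehat A_{h,it}\|^2\,\mathrm dt\ll\sup_{1\leq K\leq N}\mathcal B(K,K/R)\|A\|^2.
\end{equation}
We have $\theta_{it}(k)=k^{-it}\prod_{p|k}(1-p^{-2})\sum_{l|k^\infty}l^{-2-2it}$. By Minkowski's inequality in $l$, it is enough to prove \eqref{plancherel} with $k^{-it}$ in place of $\theta_{it}(k)$.

Majorise $\exp(-|t|)$ by an integrable function whose Fourier transform is supported in $[-\frac12,\frac12]$, such as a multiple of its convolution with a Fej\'er kernel. The terms of \eqref{hat} with non-adjacent $K$ are then orthogonal, so it suffices to treat each $K$ separately. For fixed $e$ the map $h\mapsto h*e$ is a bijection. Hence \eqref{recip} and the duality principle give
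\begin{equation}\label{oneblock}
\sum_{\substack{h,g\\(h*e)g^2\leq K/R}}\Big|\sum_{k\sim K}A_{k,e}k^{-1/2-it}\Theta(k;h,g,e)\Big|^2\leq\mathcal B(K,K/R)\sum_{k\sim K}|A_{k,e}|^2.
\end{equation}
Summing over $e$ and $K$ proves \eqref{plancherel}, and so \eqref{recursion}.

Call $\vartheta\in[0,1)$ admissible if $\mathcal B(M,M^\vartheta)$ is bounded for $M\geq1$. Clearly $0$ is admissible. Suppose that $\vartheta$ is admissible and $0<\vartheta'<1/(2-\vartheta)$. We may apply \eqref{recursion} with $N=M^{\vartheta'}$ and $R=N^{1-\vartheta}$. As $K/R\leq K^\vartheta$ for $K\leq N$, it shows that $\vartheta'$ is admissible. The supremum $\vartheta^*$ of the admissible exponents thus satisfies $\vartheta^*\geq1/(2-\vartheta^*)$, so $\vartheta^*=1$.

This bounds the dyadic ranges with $m>M^{1-\epsilon/2}$ in Proposition \ref{extended}. The smaller $m$ contribute $O(M^{1-\epsilon/2+O(\delta)}\|A\|^2)$, by \eqref{recip} and the dual of Lemma \ref{apriori} with $e=1$.\qed

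\section{Lower bounds I}\label{lowerI}
In this section we prove Theorem \ref{lower}(i). Implied constants may depend on $f$. The term $m=1$ alone gives $S_f(N,M)\gg N$, so we may assume that $M$ is large.

We use a theorem of Matom\"aki and Shao \cite[Theorem 1.1]{MS}. Fix $v$, and let $\mathcal P$ be a set of primes with $\sum_{p\in\mathcal P,\,M^{1/v}<p\leq M}1/p\geq2$. Then, for large $M$, there are $\gg_vM\prod_{p\leq M,\,p\notin\mathcal P}(1-1/p)$ integers up to $M$ with all prime factors in $\mathcal P$.

Put each $p$ in $\mathcal P$ independently with probability $f(p)$. For a suitable $v=v(f)$, Chebyshev's inequality shows that with probability at least $1/2$ the hypothesis holds and the product is $\gg(\log M)^{\alpha-1}$. Taking expectations,
\[
\sum_{m\leq M}\prod_{p|m}f(p)\gg M(\log M)^{\alpha-1}.
\]
Write $m=tm_1$, where $m_1$ is the product of the odd primes dividing $m$ exactly once. By \eqref{shiu} the terms with $t>T$ contribute $O(T^{-1/3}M(\log M)^{\alpha-1}+M^{5/6})$. Fixing a large $T$ gives $\sum^*_{m\leq M}f(m)\gg M(\log M)^{\alpha-1}$. By \eqref{shiu} applied to $f(m)\prod_{p|m}(1+p^{-1/2})$, the same bound holds if we keep only those $m$ with $\sum_{p|m}p^{-1/2}\leq C$, for a large constant $C$.

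For such $m$ and any $Y\geq1$, there are $\gg Y$ square-free $l\leq Y$ coprime to $2m$. Indeed, the integers free of primes $p\leq W$ have density $\gg1/\log W$, while at most $Y(W^{-1}+CW^{-1/2})$ integers up to $Y$ are divisible by some $p^2$, or by some $p|m$, with $p>W$. We fix a large $W$, and use $l=1$ for bounded $Y$.

As in \cite[\S4]{JLT}, take $a_{kl^2}=\sigma_k$ for odd $l$, with independent random signs $\sigma_k$. For the $m$ above, Khintchine's inequality gives
\[
\Big(\E\Big|\sum_{n\leq N}a_n\jac nm\Big|\Big)^2\gg\sum_{\substack{k\leq N\\(k,m)=1}}\Big(\sum_{\substack{l\leq\sqrt{N/k}\\(l,2m)=1}}1\Big)^2\gg\sum_{\substack{k\leq N\\(k,m)=1}}\frac Nk\gg N\log N.
\]
Take square roots, multiply by $f(m)$, and sum over $m$. Choosing $b_m$ to be the sign of the inner sum completes the proof.\qed

\section{Lower bounds II}\label{lowerII}
In this section we prove Theorem \ref{lower}(ii). We construct short character sums which have many different representations as long character sums, and then add up these representations.

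Let $L\to\infty$ and $X=\exp L$. Let $\cM$ be the set of square-free $m\equiv1\bmod8$, and let $\Lambda\geq20$ be a constant to be chosen in terms of $f$. Unless we say otherwise, implied constants and $o(1)$ terms may depend on all fixed parameters.

\subsection{Anticommutation relations}
Let $\cH'$ be the real $\ell^2$ space on pairs $(k,e)$, and let $\cH=\ell^2(\cM)$ be the subspace where $k\in\cM$ and $e=1$. Only sequences supported on $ke^2\leq X^{O(1)}$ are considered. For $A\in\cH$, the formula $F_A(n)=\sum_kA_k\varrho(k)\jac nk$ makes sense for all integers $n$. For real $\phi\in C_c^\infty(0,\infty)$ write $\phi[u]=\phi(\log u/L)$, and define $C_\phi:\cH'\to\cH$ by
\[
(C_\phi A)_m=\frac\pi{\sqrt{Lm}}\sum_{k,e}\phi\Big[\frac m{ke^2}\Big]A_{k,e}\Psi_{k,e}(m).
\]
Proposition \ref{extended} and partial summation on each dyadic range of $m$ give $\|C_\phi\|\ll\sup|\phi|+L^{-1}\sup|\phi'|$, for $\phi$ supported in a fixed compact set. This remains true if $\phi$ depends on $(k,e)$. In particular, translating $\phi$ by amounts that are uniformly $o(1)$ changes $C_\phi$ by $o(1)$ in norm.

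The next lemma says that these operators behave like fermionic creation operators.

\begin{lemma}\label{CAR}
For $A\in\cH$ we have $C_\psi^*C_\phi A+C_\phi C_\psi^*A=\left(\int\phi\psi\right)A+o(\|A\|)$ in $\cH'$.
\end{lemma}

\begin{proof}
Let $A'\in\cH'$ be supported on one class $a'\bmod8$, and assume $\|A\|=\|A'\|=1$. Let $A^u$ and $A'^u$ be $A$ and $A'$ multiplied by $\phi[u/ke^2]$ and $\psi[u/ke^2]$ respectively. Since $\int_0^\infty V(m/M)M^{-2}\mathrm dM=\xi(2)/m$, we have
\[
\langle C_\phi A,C_\psi A'\rangle=\frac{\pi^2}{\xi(2)L}\int_0^\infty\sum_{m\in\cM}V\Big(\frac mM\Big)F_{A^M}(m)F_{A'^M}(m)\frac{\mathrm dM}{M^2}+O(L^{-1}).
\]
Here we have replaced $u=m$ by $u=M$. The error follows from Proposition \ref{extended} and the rapid decay of $V$, because $u\,\partial/\partial u$ saves a factor $L$ and $\log u$ ranges over an interval of length $O(L)$.

Detect $m\equiv1\bmod8$ by the four characters $\omega$, and apply Proposition \ref{duality} with $R=X^\beta$, where $\phi$ and $\psi$ vanish on $(0,3\beta]$. The first term gives $(\int\phi\psi)\langle A,A'\rangle$.

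In the second term, \eqref{oneblock}, Proposition \ref{extended} and Cauchy--Schwarz over $K$ give $\sum_h\|\widehat{A^M}_{h,it}\|^2\ll L$, and similarly for $A'$. Integrating by parts three times in $\log M$, we find for any matrices $\mathbf W_h$ that
\[
\int_0^\infty M^{it}\sum_h\widehat{A^M}_{h,it}^{\,T}\mathbf W_h\widehat{A'^M}_{h,it}\frac{\mathrm dM}M\ll\frac{L^2}{(1+|t|L)^3}\sup_h\|\mathbf W_h\|.
\]
Note also that $\theta_{it}(k)=k^{-it}(1+O(|t|))$. By \eqref{G} and Lemma \ref{global}(a), we may therefore replace $G(it)$, $\mathbf U_h(it)$ and $\theta_{it}(k)$ by $G(0)$, $\boldsymbol\Delta_h(it)$ and $k^{-it}$, with total error
\[
\ll L\int_{-\infty}^\infty\frac{|t|L^{1/2}}{(1+|t|L)^3}\,\mathrm dt\ll L^{-1/2}.
\]
Now only $\omega=1$, $a'\equiv1$ and $e_1=e_2=1$ contribute, and Fourier inversion picks out $M=k_1k_2/hg^2$. The result is
\[
-\frac{\pi^2}L\sum_{h,g}\ \sum_{k_1,k_2\in\cM}\psi\Big[\frac{k_1}{hg^2}\Big]\phi\Big[\frac{k_2}{hg^2}\Big]\frac{A_{k_1}A'_{k_2,1}}{\sqrt{k_1k_2}}\Psi_{h,g}(k_1)\Psi_{h,g}(k_2)=-\langle C_\phi C_\psi^*A,A'\rangle.
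\]
The signs in \eqref{recip} have cancelled, and the condition on $K$ in \eqref{hat} is implied by the supports of $\phi$ and $\psi$. As $A'$ was arbitrary, the lemma follows.
\end{proof}

In particular $\|C_\phi A\|^2\leq(\int\phi^2+o(1))\|A\|^2$ for $A\in\cH$.

\subsection{Sequences with many representations}
Fix $\nu\geq2$. Choose $\phi_1,\dots,\phi_\nu$ with disjoint supports in $(\frac1{2\nu},\frac1\nu)$ such that $\int\phi_i^2=1$ and $|\phi_i|\leq2\nu$. Write $C_i=C_{\phi_i}$, let $\Omega\in\cH$ be the indicator of $k=1$, and put
\[
P=C_1\cdots C_\nu\Omega,\qquad P_i=(-1)^{i-1}C_1\cdots C_{i-1}C_{i+1}\cdots C_\nu\Omega.
\]
These are supported on $k\leq X$. Suppose that $A$ is obtained from $\Omega$ by applying distinct $C_j$ with $j\neq i$. Since $C_i^*\Omega=0$, Lemma \ref{CAR} gives $C_i^*A=o(1)$, and hence $C_i^*C_iA=A+o(1)$. It also gives $C_i^*P=P_i+o(1)$. So $P$, $P_i$ and $C_iP_i$ have norm $1+o(1)$, and $\langle P,C_iP_i\rangle=1+o(1)$. Therefore
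\begin{equation}\label{reps}
P=C_iP_i+o(1)\qquad(1\leq i\leq\nu).
\end{equation}

To obtain bounded coefficients we average over twists. For $\eta>0$ let $\mathcal R_\eta$ be the set of primes $r\equiv1\bmod8$ in $(X^\eta,X^{2\eta}]$, with probabilities proportional to $1/r$. Put $P^{(r)}_k=\sqrt rP_{rk}$, which is zero if $r|k$. Call $\mathcal E(n)$ \emph{negligible} if the sum of $|\mathcal E(n)|/n$ over $n\in\cM\cap[X^{12},X^\Lambda]$ is $o(L)$.

\begin{lemma}\label{flat}
Fix $0<\eta'\leq1/2$, and let $\eta\to0$ sufficiently slowly. Let $r\in\mathcal R_\eta$ and $r'\in\mathcal R_{\eta'}$ be random. Then $\E_r\|P^{(r)}\|^2=1+o(1)$. Moreover, for an absolute constant $C_0$ and a negligible function $\mathcal E$,
\begin{align}
\varrho(n)^2\,\E_rF_{P_i}(rn)^2&\leq C_0+\mathcal E(n),\label{flatupper}\\
\E_r\E_{r'}\one(r'\nmid n)F_{P^{(r)}}(r'n)^2&\geq C_0^{-1}\varrho(n)^{-2}-\mathcal E(n).\label{flatlower}
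\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the diagonal.} Put $\gamma_A(n)=\sum_{(k,n)=1}\varrho(k)^2A_k^2$. Let $\E_k$ be the expectation in the model where $m$ is coprime to $k$, and every other odd prime divides $m$ independently with probability $1/(p+1)$. Let $u(m)$ be a linear combination of the functions $\one(d|m)$ with $d\leq X^{o(1)}$, such that $\E_ku^2\ll1$ uniformly in $k$. By orthonormality of the $w_p$,
\[
u\Psi_{k,1}=\sum_{e\leq X^{o(1)},\;(e,k)=1}u_{k,e}\Psi_{k,e},\qquad u_{k,1}=\E_ku,\qquad\sum_eu_{k,e}^2=\E_ku^2.
\]
Thus for $A\in\cH$ of bounded norm we have $uC_jA=C_jA'+o(1)$, where $A'_{k,e}=A_ku_{k,e}$. If $C_j^*C_jA=A+o(1)$, it follows that
\begin{equation}\label{markov}
\sum_mu(m)(C_jA)_m^2=\sum_k(\E_ku)A_k^2+o(1).
\end{equation}
First take $u=\upsilon$, where $\upsilon(m)=\E_r\,r\one(r|m)$. As $\sum_{r\in\mathcal R_\eta}1/r\asymp1$, we have $\E_k\upsilon^2\ll1$ and $\E_k\upsilon=1+o(1)$. Hence
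\begin{equation}\label{upsilon}
\E_r\|P^{(r)}\|^2=\langle\upsilon P,P\rangle=1+o(1).
\end{equation}
Next let $W=L/\sqrt{\log L}$. Then $\prod_{p\leq W}p=X^{o(1)}$, and $\sum_{p|m,\,p>W}1/p=o(1)$ for all $m\leq X^{O(1)}$. Take
\[
u_n(m)=\prod_{p|m,\;p\leq W}(1+1/p)\one(p\nmid n).
\]
This is a product of non-negative local factors which are at most $1+1/p$, and at most $1+O(p^{-2})$ when $p\nmid m$. The map $u\mapsto(k\mapsto\E_ku)$ preserves such products, so we may iterate \eqref{markov} until we reach $\Omega$. For $A=P$ or $P_i$ we obtain, uniformly in $n$,
\begin{equation}\label{law}
\sum_ku_n(k)A_k^2=\prod_{2<p\leq W}\big(1-\pi_p+\pi_pu_n(p)\big)+o(1).
\end{equation}
Here $\pi_p$ is the image of $0$ under $\nu$ or $\nu-1$ iterations of $x\mapsto(1-x)/(p+1)$. So $p/(p+1)^2\leq\pi_p\leq1/(p+1)$, and the product is $\asymp\varrho(n)^{-2}$ with absolute constants. By independence, \eqref{law} also holds with $\upsilon u_n$ on the left.

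It follows that $\gamma_{P_i}(n)\ll\varrho(n)^{-2}+o(1)$. Also $\E_r\gamma_{P^{(r)}}(n)\geq\sum_{(k,n)=1}\upsilon(k)u_n(k)P_k^2$. Dropping the condition $(k,n)=1$ here makes a negligible change, since only primes $p>W$ are involved. This proves \eqref{flatupper} and \eqref{flatlower} with the mean squares replaced by $\gamma_{P_i}(n)$ and $\E_r\gamma_{P^{(r)}}(n)$.

\emph{Step 2: divisibility.} For $A=P_i$ or $P^{(r)}$, uniformly in $r$ and $d$,
\begin{equation}\label{divisible}
\sum_{d|k}A_k^2\ll d^{-1}+X^{-\beta},\qquad\beta=\frac1{5\nu}.
\end{equation}
Indeed, on a range $k\sim K$ the sequences $P$ and $P_i$ are given by character sums of length $O(KX^{-1/(2\nu)})$. Write $k=dk'$, and apply Proposition \ref{extended} over $k'\leq\max(2K/d,KX^{-1/(4\nu)})$, with partial summation. This gives the bound $d^{-1}+X^{-1/(4\nu)}$ for $P$ and $P_i$, and \eqref{divisible} follows.

\emph{Step 3: the off-diagonal.} We show that for these $A$, and every fixed $\eta'$, the square of
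\[
\mathcal E_A(n)=\E_{r'}F_A(r'n)^2-\gamma_A(n)
\]
is negligible. For $A=P_i$ the same then holds with $r$ in place of $r'$, if $\eta\to0$ slowly enough. This will finish the proof, because $\varrho^2\mathcal E_A$ is then negligible by Cauchy--Schwarz. The terms with $r'|n$ are negligible too, as orthogonality gives $\sum_{n\sim K,\,r'|n}F_A(r'n)^2\ll KL/r'$ for $K\geq X^{12}$.

Let $b_k=\varrho(k)|A_k|$, $\rho(Q)=\sum_{k*k'=Q}b_kb_{k'}$ and $E(Q)=\E_{r'}\jac{r'}Q$. We have $\E_{r'}\jac{r'}{kk'}=E(k*k')+O(LX^{-\eta'})$. Expand $\mathcal E_A(n)^2$ and sum over all integers $n\sim K$, where $K\geq X^{12}$. Non-principal characters contribute $O(X^7)$, so
\begin{equation}\label{variance}
\frac1K\sum_{n\sim K}\mathcal E_A(n)^2\ll\sum_{1<Q\leq X^2}E(Q)^2\rho(Q)^2+L^2X^{-2\eta'}\sum_Q\rho(Q)^2+o(1).
\end{equation}
Now $\rho(Q)\leq\sum_{dd'=Q}\sum_gb_{gd}b_{gd'}$ and $\varrho(k)^2\ll\log L$. Cauchy--Schwarz and \eqref{divisible} give
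\[
\rho(Q)^2\ll LQ^{\delta-\beta},\qquad\sum_{Q\leq Z}\rho(Q)^2\ll Z^\delta\Big(\sum_{d\leq Z}\sum_{d|k}b_k^2\Big)^2\ll LZ^{2\delta}.
\]
For $Z>X^\beta$ the last step uses the divisor bound in place of \eqref{divisible}. Thus the second term of \eqref{variance} is $o(1)$.

Fix an integer $j\geq6/\eta'$. Then $E(Q)^j=\sum_nc_n\jac nQ$, with $c_n\ll1/n$ supported on $X^6\leq n\leq X^{O(1)}$. Bounding non-principal character sums by their moduli gives $\sum_{n\sim U}|\sum^*_{Q\leq X^2}z_Q\jac nQ|^2\ll U\|z\|^2$ for $U\geq X^6$. By duality on each dyadic range, $\sum^*_{Q\leq X^2}E(Q)^{2j}\ll L^2$. Hence only $O(L^2Z^{\beta/2})$ values $Q\sim Z$ have $|E(Q)|>Z^{-\beta/(4j)}$, and
\[
\sum_{Q\sim Z}E(Q)^2\rho(Q)^2\ll L^3Z^{2\delta-\beta/(2j)}.
\]
So the terms with $Q>L^C$ in \eqref{variance} sum to $o(1)$, for a large constant $C$. The terms with $1<Q\leq L^C$ sum to $o(1)$ by the Siegel--Walfisz theorem.
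\end{proof}

\begin{lemma}\label{vectors}
Fix an integer $J\geq1$ and put $\eta'=2^{-J-3}$. There are vectors $\mathbf A(k;u)$ in a Euclidean space, for $k\in\cM$ and $u>0$, which vanish for $k>uX^{-2\eta'}$ and satisfy $\|\mathbf A\|\leq1$ and $\|u\,\partial\mathbf A/\partial u\|\ll1/L$, with the following property. For an absolute constant $c_0>0$, the sum
\[
\mathbf F(n)=\sum_{k\in\cM}\frac{\mathbf A(k;n)}{\sqrt k}\jac nk\qquad\text{satisfies}\qquad\|\mathbf F(n)\|\geq\frac{c_0\sqrt{JL}}{\varrho(n)}
\]
for all $n\in\cM\cap[X^{13},X^{\Lambda-1}]$ outside a set whose reciprocals sum to $o(L)$.
\end{lemma}

\begin{proof}
First fix $\nu$. Choose $\Phi\in C_c^\infty(2,\infty)$ with $\int\Phi^2=1$, equal to a constant $\Phi_0>0$ on $[11,\Lambda]$. If $A\in\cH$ is supported on $k\leq X$, then $C_\Phi^*A=0$ and
\begin{equation}\label{plateau}
(C_\Phi A)_n=\frac{\pi\Phi_0}{\sqrt{Ln}}F_A(n)\qquad(X^{12}\leq n\leq X^\Lambda).
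\end{equation}
Let $P_{i,r}$ be the sequence $\jac rk(P_i)_k$. Two applications of Lemma \ref{CAR} give $C_\Phi^*C_iC_\Phi P_{i,r}=-C_iP_{i,r}+o(1)$. For $r\nmid m$, the number $\sqrt r(C_iP_i)_{rm}$ equals $(C_iP_{i,r})_m$ with $\phi_i$ translated by $\log r/L=o(1)$. Hence
\[
\E_r\langle C_iC_\Phi P_{i,r},C_\Phi P^{(r)}\rangle=-\langle\upsilon C_iP_i,P\rangle+o(1)=-1+o(1).
\]
The last step uses \eqref{reps}, \eqref{upsilon} and $\upsilon\ll1/\eta$, with $\eta\to0$ slowly. Both vectors on the left have mean square norm at most $1+o(1)$, so $\E_r\|C_iC_\Phi P_{i,r}+C_\Phi P^{(r)}\|^2=o(1)$. By \eqref{plateau}, this shows that
\begin{equation}\label{relation}
\one(n\geq X^{13})\,\E_r\Big|\frac\pi{\sqrt L}\sum_{k\in\cM}\phi_i\Big[\frac nk\Big]\frac{\varrho(k)F_{P_i}(rk)}{\sqrt k}\jac nk+F_{P^{(r)}}(n)\Big|^2
\end{equation}
is negligible.

Let $\mathbf v_i(k)\in L^2(\mathcal R_\eta)$ be the function $r\mapsto\varrho(k)F_{P_i}(rk)$ if its squared norm is at most $2C_0$, and zero otherwise. By \eqref{flatupper}, each discarded vector has squared norm at most $2\mathcal E(k)$. Since $C_i$ is bounded, \eqref{relation} stays negligible after this truncation. Put
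\[
\mathbf A_\nu(k;u)=\frac1{2\nu\sqrt{2C_0}}\sum_{i\leq\nu}\phi_i\Big[\frac uk\Big]\mathbf v_i(k),\qquad\mathbf F_\nu(n)=\sum_{k\in\cM}\frac{\mathbf A_\nu(k;n)}{\sqrt k}\jac nk.
\]
As the $\phi_i$ have disjoint supports, $\|\mathbf A_\nu\|\leq1$. Summing over $i$, we see that $2\pi\sqrt{2C_0/L}\,\mathbf F_\nu(n)$ differs from the function $r\mapsto-F_{P^{(r)}}(n)$ by a vector of negligible squared norm, for $n\geq X^{13}$.

Each integer up to $X^\Lambda$ has $O(1)$ representations $r'n$ with $r'\in\mathcal R_{\eta'}$. Also $\varrho$ is bounded outside a set of arbitrarily small density. Hence \eqref{flatlower} gives
\[
\E_{r'}\|\mathbf F_\nu(r'n)\|^2\geq c_0^2L\varrho(n)^{-2}
\]
outside an exceptional set as in the statement, with $c_0$ absolute.

Finally let $\mathbf A(k;u)$ have the components $\jac{r'}k\mathbf A_\nu(k;r'u)$, for $\nu=2,4,\dots,2^J$ and $r'\in\mathcal R_{\eta'}$, with squared norm $\E_{r'}\sum_\nu\|\cdot\|^2$. A component vanishes unless $\frac1{2\nu}<\log(r'u/k)/L<\frac1\nu$. For each $r'$ this holds for at most one $\nu$, so $\|\mathbf A\|\leq1$. It also forces $k\leq uX^{-2\eta'}$. Since $\|\mathbf F(n)\|^2=\sum_\nu\E_{r'}\|\mathbf F_\nu(r'n)\|^2$, the lemma follows.
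\end{proof}

\subsection{Proof of Theorem \ref{lower}(ii)}
Here implied constants depend only on $f$ and $\delta$, unless indicated. The exceptional set of Lemma \ref{vectors} might contain the support of $f$. To avoid it we use the function $\hat f(d)=\prod_{p|d}(1-f(p))$ from Hooley's neutraliser (see \cite[\S2]{Wilson}), which satisfies $\sum_{dm=n}\hat f(d)f(m)=1$ for square-free $n$.

For any multiplicative $f_1$ with values in $[0,1]$, and $Y\geq2$, we have with absolute constants
\begin{equation}\label{logsum}
\sum_{m\in\cM,\;m\leq Y}\frac{f_1(m)}m\asymp\prod_{p\leq Y}\left(1+\frac{f_1(p)}p\right).
\end{equation}
For the lower bound, give weight $f_1(m)/m$ to the odd square-free $m$ composed of primes $p\leq Y^{c_1}$. The four Euler products twisted by characters modulo $8$ are positive, so $\cM$ carries at least a quarter of the weight. The mean of $\log m$ is $O(c_1\log Y)$, so the $m>Y$ carry at most an eighth of it if $c_1$ is small.

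Let $H=\prod_{p\leq X^{\eta'}}(1+\hat f(p)/p)$, so that $H\asymp_JL^{1-\alpha}$. Consider coprime $d,m\in\cM$ with $d\leq X^{\eta'}$ and $X^{13}<m\leq X^{\Lambda-2}$. Apply \eqref{logsum} to the sum over $m$ at both endpoints, and then to the sum over $d$. The products at the two endpoints have ratio $\gg\Lambda^\alpha$. So if $\Lambda$ is large enough in terms of $f$,
\[
\sum_{d,m}\frac{\hat f(d)f(m)}{dm\,\varrho(dm)^3}\gg HL^\alpha.
\]
By the convolution identity, the pairs with $dm$ exceptional contribute $o(L)=o(HL^\alpha)$. We have $\varphi(m)/m\asymp\varrho(m)^{-2}$ and $\sum_d\hat f(d)/d\leq H$. By Lemma \ref{vectors} and the pigeonhole principle, there are therefore $d\leq X^{\eta'}$ and $M\in[X^{13},X^{\Lambda-1}]$ with
\begin{equation}\label{pigeon}
\sum_{m\in\cM,\;M/2<m\leq M}f(m)\frac{\varphi(m)}m\|\mathbf F(dm)\|\gg\sqrt{JL}\,ML^{\alpha-1}.
\end{equation}
Suppose that $\epsilon\leq\eta'/(2\Lambda)$. Then all $k$ occurring here satisfy $k\leq K=M^{1-2\epsilon}$. By Theorem \ref{meansquare}, applied to each coordinate, replacing $\mathbf A(k;dm)$ by $\mathbf A(k;dM)$ changes the left-hand side by only $O_J(ML^{\alpha-3/2})$.

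Let $M^{1-\epsilon}\leq N\leq M$. Put $\mathbf a_{kl^2}=\jac dk\mathbf A(k;dM)$ for $k\in\cM$ and odd $l$, and $\mathbf a_n=0$ otherwise. For $m\in\cM$, M\"obius inversion gives
\[
\sum_{n\leq N}\mathbf a_n\jac nm=\sqrt N\,\frac{\varphi(m)}{2m}\sum_{k\leq K}\frac{\mathbf a_k}{\sqrt k}\jac mk-\sum_{t|2m}\mu(t)\sum_{k\leq K}\mathbf a_k\bigg\{\frac{\sqrt{N/k}}t\bigg\}\jac mk.
\]
For each $t$, the squares of the fractional parts sum to $O(\sqrt{NK}/t)$. By Cauchy--Schwarz and \eqref{HB}, the norm of the last term, summed over $m\leq M$, is
\[
\ll\sum_{t\leq2M}\Big(\frac Mt\Big)^{1/2}\Big(\frac{M^{1+\delta}\sqrt{NK}}t\Big)^{1/2}\ll M^{1+\delta-\epsilon/4}\sqrt N.
\]
Hence \eqref{pigeon} gives, for large $L$,
\[
\sum_{m\in\cM,\;m\leq M}f(m)\Big\|\sum_{n\leq N}\mathbf a_n\jac nm\Big\|\gg\sqrt J\,M\sqrt{NL}\,L^{\alpha-1}.
\]
Grothendieck's inequality \cite{Pisier} states that, for a real matrix $(t_{mn})$, the supremum of $|\sum t_{mn}\langle\mathbf a_n,\mathbf b_m\rangle|$ over vectors of norm at most $1$ is at most an absolute constant times the supremum over scalars in $[-1,1]$. So the left-hand side above is $O(S_f(N,M))$.

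We have $\log N\asymp\log M\asymp L$. For small $\epsilon$ we take the largest $J$ with $\epsilon\leq2^{-J-4}/\Lambda$, so that $J\asymp\log(1/\epsilon)$, and let $L\to\infty$. The remaining $\epsilon$ are covered by part (i).\qed

\end{document}
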